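\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tih}{\tilde h_\delta}

\title{\textsc{Critical Gaussian chaos:\\ a short proof of convergence in the derivative normalisation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

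\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Powell's theorem that, for the 2d Gaussian free field and for $\star$-scale invariant fields, convolution approximations in the derivative normalisation converge to the critical chaos measure. We compare them directly with the derivative martingale that defines this measure, stopped at a slightly larger scale. The comparison consists of a union bound, a bound on a Gaussian density and a variance computation. It uses no Bessel process, no barrier and no Seneta--Heyde theorem, and it applies to every mollifier of finite logarithmic energy.
\end{abstract}

\section{Introduction}

Gaussian multiplicative chaos, introduced by Kahane \cite{Kah}, gives a meaning to the random measure
\[ \e^{\gamma h(x)-\frac{\gamma^2}{2}\E[h(x)^2]}\,dx \]
when $h$ is a log-correlated Gaussian field on a subset of $\R^d$. Such a field has no pointwise values, so one smooths it at a scale $\eps$ and lets $\eps\to0$. For $\gamma^2<2d$ the limit is non-trivial, and all reasonable mollifiers produce the same measure \cite{RV,Sha,Ber}.

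At $\gamma^2=2d$ the limit is zero. There are two remedies: the Seneta--Heyde normalisation multiplies the approximate measures by $\sqrt{\log(1/\eps)}$, and the derivative normalisation differentiates them in $\gamma$. Duplantier, Rhodes, Sheffield and Vargas \cite{DRSV1,DRSV2} constructed the critical measure $\mu'$ as the limit of a derivative martingale, built from a cut-off of the covariance kernel, and proved the Seneta--Heyde theorem for that cut-off. For convolution approximations, which are not martingales, the Seneta--Heyde normalisation was treated in \cite{JS,HRV} and the derivative normalisation by Powell \cite{Pow}. Both were extended to a wider class of kernels in \cite{JSW}.

Powell's proof starts from the Seneta--Heyde theorem for convolutions and adapts the method of A\"id\'ekon and Shi \cite{AS}. The measures are truncated by a barrier at all scales, and the ratio of the two normalisations is shown to concentrate under a rooted measure, by comparison with a 3d Bessel process. Lacoin \cite{Lac} has since given short proofs, based on barriers and second moments, of the other main convergence theorems at criticality. He suggests that his technique should adapt to Powell's theorem, but does not carry this out. The purpose of this article is to show that her theorem follows from the definition of $\mu'$ by elementary estimates at a single scale.

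Let $h$ be a Gaussian free field or a $\star$-scale invariant field on $D\subset\R^d$ (see Section \ref{sec::fields}), and from now on set $\gamma=\sqrt{2d}$. Let $\theta$ be a probability measure on the closed unit ball such that
\begin{equation}\label{eqn::theta}
\iint \log_+\frac{1}{|u-w|}\,\theta(du)\,\theta(dw)<\infty .
\end{equation}
Write $\theta_{\eps,x}$ for the law of $x+\eps u$ when $u$ has law $\theta$. At points with $\overline{B(x,\eps)}\subset D$ we put $h_\eps(x):=(h,\theta_{\eps,x})$ and
\[ D_\eps(dx):=\big(\gamma\var h_\eps(x)-h_\eps(x)\big)\,\e^{\gamma h_\eps(x)-d\var h_\eps(x)}\,dx . \]
Weak convergence refers to test functions in $C_c(D)$. This is the convention of \cite{Lac}, and it is also the setting of the proof in \cite{Pow}, which takes place at a positive distance from $\partial D$. (For the boundary, see Remark \ref{rmk::boundary}.) Weak convergence in probability means that every sequence $\eps_n\to0$ has a subsequence along which weak convergence holds almost surely.

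\begin{theorem}\label{thm::gff}
Let $h$ be the zero-boundary Gaussian free field in a bounded simply connected domain $D\subset\R^2$, and let $\theta$ satisfy \eqref{eqn::theta}. As $\eps\to0$, the measures $D_\eps$ converge weakly in probability to the critical Liouville measure $\mu'$ of \cite{DRSV2}. The limit is therefore the same for every $\theta$.
\end{theorem}

\begin{theorem}\label{thm::star}
Let $h$ be a $\star$-scale invariant field on $\R^d$, $d\ge1$, and let $\theta$ satisfy \eqref{eqn::theta}. As $\eps\to0$, the measures $D_\eps$ converge weakly in probability to the critical measure $\mu'$ of \cite{DRSV1,JS}. Again the limit is the same for every $\theta$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{Pow}, under weaker hypotheses. Condition \eqref{eqn::theta} says only that $h_\eps(x)$ has finite variance. In \cite{Pow} one also needs a uniform bound on a potential of $\theta$ and, for the second theorem, a H\"older continuous density.

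The idea is to put $t=\log(1/\eps)$ and cut the field at the scale $\delta=\eps t^2$. The part above this scale is so regular that convolution with $\theta_\eps$ hardly changes it. The part below is independent of it, has variance $O(\log t)$ and has correlation length $\delta$. We show that adding such a field has almost no effect on the derivative measure (Proposition \ref{prop::main}), so that $D_\eps$ is close to the derivative martingale at scale $\delta$.

Several ingredients are borrowed. Splitting a chaos into a part that is small in $L^1$ and a part that is controlled in $L^2$ is the method of Berestycki \cite{Ber}. Boutaud and Maillard \cite{BM} simplified the Seneta--Heyde theorem for branching random walks by taking truncated moments conditionally on an earlier generation. Comparing one approximation with another is the approach of Junnila and Saksman \cite{JS}, and Bertacco and Hairer \cite{BH} write a convolution as a cut-off field plus an independent field in the supercritical regime. Scales separated by a power of the logarithm are used, together with barriers, in the study of Fourier coefficients in \cite{CCFG}. What we add is the observation that, for the derivative normalisation, it is enough to truncate the value of the field at the one scale $\delta$.

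\bigbreak
\noindent\textbf{Outline} Section \ref{sec::prelims} defines the fields and the measure $\mu'$, and collects a few Gaussian identities. Section \ref{sec::gff} proves Theorem \ref{thm::gff}: the main estimate is in Section \ref{sec::main}, and it is applied in Section \ref{sec::convergence}. Section \ref{sec::star} checks the covariance bounds needed for Theorem \ref{thm::star}.

\section{Preliminaries}\label{sec::prelims}

\subsection{The fields and their cut-off approximations}\label{sec::fields}

The field $h$ is a centred Gaussian process $(h,\rho)$, indexed by the measures $\rho$ of finite energy, with covariance $\iint K(x,y)\rho(dx)\rho'(dy)$. We consider two kernels $K$, each with a cut-off $K_\delta$ for $0<\delta\le1$.
\begin{itemize}
\item For the \emph{Gaussian free field}, $D\subset\R^2$ is bounded, $p_D$ is the transition density of Brownian motion killed on leaving $D$, and
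\[ K(x,y)=\pi\int_0^\infty p_D(r,x,y)\,dr,\qquad K_\delta(x,y)=\pi\int_{\delta^2}^\infty p_D(r,x,y)\,dr . \]
\item For a \emph{$\star$-scale invariant field}, $D=\R^d$ and
\[ K(x,y)=\int_1^\infty\frac{k(u|x-y|)}{u}\,du,\qquad K_\delta(x,y)=\int_1^{1/\delta}\frac{k(u|x-y|)}{u}\,du , \]
where $k$ is $C^1$ with compact support, $k(0)=1$, and $k(|\cdot|)$ is positive definite on $\R^d$.
\end{itemize}
In both cases the white noise construction of \cite{DRSV1,DRSV2} gives continuous centred Gaussian fields $\tih$ with covariance $K_\delta$ and with independent increments in $\delta$. The variable $(h,\rho)$ is the $L^2$ limit of $\int\tih\,d\rho$ as $\delta\to0$. Hence $h-\tih$ is independent of $\tih$, and its covariance kernel is
\[ R_\delta:=K-K_\delta . \]
Whether $D_\eps$ converges in probability depends only on the law of $h$, so we may work on this probability space. We always take jointly measurable versions of our fields. For $h_\eps$ such a version exists because $x\mapsto h_\eps(x)$ is continuous in $L^2$. Indeed, it is the uniform $L^2$ limit of $x\mapsto(\tih,\theta_{\eps,x})$ as $\delta\to0$, by \eqref{eqn::theta}, the bound \eqref{eqn::cov3} below and dominated convergence.

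\subsection{The critical measure}

For a centred Gaussian variable $U$, write
\[ \cE(U):=\e^{\gamma U-d\var U},\qquad \cD(U):=(\gamma\var U-U)\,\cE(U). \]
Thus $D_\eps(dx)=\cD(h_\eps(x))\,dx$. The derivative martingale is $\tilde D_\delta(dx):=\cD(\tih(x))\,dx$. The next statement is the definition of $\mu'$, and it is the only result about chaos that we use.

\begin{theorem}[{\cite[Theorem 4]{DRSV1}, \cite[Section 6.1]{DRSV2}}]\label{thm::DRSV}
For each of the fields above, $\tilde D_\delta$ almost surely converges weakly, as $\delta\to0$, to a non-trivial positive measure $\mu'$.
\end{theorem}

This is also the measure of \cite{JS}, where the Seneta--Heyde limit is identified as $\sqrt{2/\pi}\,\mu'$. For the free field we follow \cite{Pow} in normalising by the variance, so $\mu'$ is the measure called $M'$ in \cite{DRSV2}, without the conformal radius factor.

\subsection{Gaussian identities}

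Let $(U,V)$ be a centred Gaussian pair. By the Cameron--Martin formula, weighting by $\cE(U)$ shifts $(U,V)$ by $(\gamma\var U,\gamma\cov(U,V))$. Since $U$ is symmetric, it follows that
\begin{equation}\label{eqn::tilt}
\E\big[\cE(U)\,F(\gamma\var U-U)\big]=\E[F(U)]
\end{equation}
whenever $F(U)$ is integrable. In particular $\E\,\cE(U)=1$, $\E\,\cD(U)=0$ and $\E|\cD(U)|\le\sqrt{\var U}$. If $U$ and $V$ are independent, then
\begin{equation}\label{eqn::product}
\cD(U+V)=\cD(U)\cE(V)+\cE(U)\cD(V).
\end{equation}
In general, with $c=\cov(U,V)$, we have $\E[\e^{\alpha U-\alpha^2\var U/2}\,\e^{\beta V-\beta^2\var V/2}]=\e^{\alpha\beta c}$. Evaluating this identity and its derivative $\partial_\alpha\partial_\beta$ at $\alpha=\beta=\gamma$ gives
\begin{equation}\label{eqn::twopoint}
\cov(\cE(U),\cE(V))=\e^{2dc}-1,\qquad \cov(\cD(U),\cD(V))=c\,(1+2dc)\,\e^{2dc}.
\end{equation}
Finally, $\cD$ is stable under small perturbations. We write $\|\cdot\|_2$ for the norm of $L^2(\Pb)$.

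\begin{lemma}\label{lem::stable}
If $(U,V)$ is a centred Gaussian pair and $\|U\|_2,\|V\|_2\le\sigma$, then
\[ \E|\cD(U)-\cD(V)|\le(1+2\gamma\sigma)\,\|U-V\|_2 . \]
\end{lemma}

\begin{proof}
Let $Y=V-U$. For $r\in[0,1]$, put $U_r=U+rY$ and $c_r=\cov(U_r,Y)$. Since $\frac{d}{dr}\var U_r=2c_r$,
\[ \frac{d}{dr}\cD(U_r)=\cE(U_r)\Big(2\gamma c_r-Y+\gamma(\gamma\var U_r-U_r)(Y-\gamma c_r)\Big). \]
Weighting by $\cE(U_r)$ shifts $U_r$ by $\gamma\var U_r$ and $Y$ by $\gamma c_r$. Therefore
\[ \E\Big|\frac{d}{dr}\cD(U_r)\Big|=\E\big|\gamma c_r-Y-\gamma U_rY\big|\le(1+2\gamma\sigma)\|Y\|_2 , \]
by Cauchy--Schwarz and $\|U_r\|_2\le\sigma$. Now integrate over $r$.
\end{proof}

\section{Proof of Theorem \ref{thm::gff}}\label{sec::gff}

The free field enters the proof only through the covariance bounds of the next lemma. Everything after it is written for general $d$. For $s>0$ let
\[ \psi(s):=\int_s^\infty\e^{-w^2/2}\,\frac{dw}{w}. \]
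Then $\psi(s)\le1+\log_+(1/s)$, and $\psi(|\cdot|)$ is integrable on $\R^d$. Also $\psi(s)=\log(1/s)+c_0+O(s^2)$ for a constant $c_0$, because the derivative of $\psi(s)+\log s$ lies between $0$ and $s/2$.

\begin{lemma}\label{lem::cov}
There is a constant $C$, depending only on $K$, with the following properties. Suppose that $0<\delta\le a\le1$, that $x,y\in D$ are at distance at least $a$ from $\partial D$, and that $|x-y|\le\delta$. Then
\begin{align}
|\var\tih(x)-\log(1/\delta)|&\le C+\log(1/a),\label{eqn::cov1}\\
\|\tih(x)-\tih(y)\|_2^2&\le C\big(|x-y|/\delta+\delta^2/a^2\big).\label{eqn::cov2}
\end{align}
Moreover, for all $\delta\le1$ and all distinct $x,y\in D$,
\begin{equation}\label{eqn::cov3}
|R_\delta(x,y)|\le C\,\psi(|x-y|/\delta).
\end{equation}
\end{lemma}

\begin{proof}
Let $p(r,x,y)=(2\pi r)^{-1}\e^{-|x-y|^2/2r}$. A change of variables gives $\pi\int_0^{\delta^2}p(r,x,y)\,dr=\psi(|x-y|/\delta)$. So \eqref{eqn::cov3} follows from $0\le p_D\le p$.

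Let $Z$ be a Brownian motion started at $x$, and let $\tau$ be its exit time from $D$. We use the classical formulas
\begin{gather*}
(p-p_D)(r,x,y)=\mathbf E_x\big[p(r-\tau,Z_\tau,y)\I_{\{\tau<r\}}\big],\\
g(x,y):=K(x,y)+\log|x-y|=\mathbf E_x\big[\log|Z_\tau-y|\big].
\end{gather*}
Since $|Z_\tau-y|\ge a$, the first gives $0\le p-p_D\le a^{-2}$. Hence $R_\delta(x,y)=\psi(|x-y|/\delta)+O(\delta^2/a^2)$, and so
\[ K_\delta(x,y)=\log(1/\delta)-c_0+g(x,y)+O\big(|x-y|^2/\delta^2+\delta^2/a^2\big). \]
By continuity this also holds for $x=y$. The second formula gives $\log a\le g(x,x)\le\log\diam D$, which proves \eqref{eqn::cov1}. It also shows that $|g(x,x)-g(x,y)|$ and $|g(y,y)-g(y,x)|$ are at most $|x-y|/a\le|x-y|/\delta$. Expanding the square in \eqref{eqn::cov2} completes the proof.
\end{proof}

\subsection{Removing a short-range field}\label{sec::main}

From now on
\[ t:=\log(1/\eps),\qquad L:=t^{1/5}, \]
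and $\eps$ is small, so that $1\le L\le t/2$. The exponent $1/5$ is chosen so that $\e^{L}$ beats every power of $t$, while $L^2/\sqrt t\to0$. We write $z^-=\max(-z,0)$.

\begin{proposition}\label{prop::main}
For each small $\eps$, let $A$ and $B$ be independent centred Gaussian fields on a Borel set $\Os\subset\R^d$. The set may depend on $\eps$, provided that its volume $|\Os|$ stays bounded. Assume that:
\begin{enumerate}[(a)]
\item $\Os$ is partitioned into at most $\eps^{-d}\e^L$ deterministic cells, on each of which $A$ is constant;
\item $|\var A(x)-t|\le L$ and $\var B(x)\le L$ for all $x\in\Os$;
\item $\int_\Os|\cov(B(x),B(y))|\,dy\le\eps^d\e^L$ for all $x\in\Os$.
\end{enumerate}
Then for every Borel function $f$ with $|f|\le1$, in probability as $\eps\to0$,
\begin{equation}\label{eqn::main}
\int_\Os f\,\big(\cD(A+B)-\cD(A)\big)\,dx\to0\qquad\text{and}\qquad\int_\Os\cD(A+B)^-\,dx\to0 .
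\end{equation}
\end{proposition}

\begin{proof}
We omit the argument $x$ when we can. Set
\[ v:=\var A,\qquad S:=\gamma v-A,\qquad W:=\cE(A)=\e^{dv-\gamma S},\qquad \Lambda:=5\gamma L, \]
so that $\gamma\Lambda=10dL$. By \eqref{eqn::product},
\[ \Delta:=\cD(A+B)-\cD(A)=SW\xi+W\zeta,\qquad\text{where}\quad\xi:=\cE(B)-1,\quad\zeta:=\cD(B). \]
The fields $\xi$ and $\zeta$ are centred and independent of $A$. We divide $\Os$ into three parts according to the value of $S$.

\medskip
\noindent\textbf{Step 1}: \emph{With probability tending to $1$, no point has $S<-\Lambda$.}

Since $\E W=1$, Markov's inequality and (b) give, at each point,
\[ \Pb(S<-\Lambda)=\Pb\big(W>\e^{dv+\gamma\Lambda}\big)\le\e^{-dv-\gamma\Lambda}\le\eps^d\e^{-9dL}. \]
By (a), the probability that this happens somewhere in $\Os$ is at most $\e^{L-9dL}\to0$.

\medskip
\noindent\textbf{Step 2}: \emph{The points with $|S|\le\Lambda$ are negligible in $L^1$.}

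We have $\E|\xi|\le2$ and $\E|\zeta|\le\sqrt L$. By \eqref{eqn::tilt}, $\E[W\I_{\{|S|\le\Lambda\}}]=\Pb(|A|\le\Lambda)$, and the density of $A$ is at most $(2\pi v)^{-1/2}$. So, uniformly in $x$,
\[ \E\big[|\Delta|\,\I_{\{|S|\le\Lambda\}}\big]\le(2\Lambda+\sqrt L)\,\frac{2\Lambda}{\sqrt{2\pi v}}=O\big(L^2/\sqrt t\big)\to0 . \]

\medskip
\noindent\textbf{Step 3}: \emph{On the points with $S>\Lambda$, the field $B$ averages out in $L^2$.}

Let $\eta$ be either $\xi$ or $\zeta$, and write $c(x,y)=\cov(B(x),B(y))$. Since $|c|\le L$, \eqref{eqn::twopoint} gives
\[ |\E[\eta(x)\eta(y)]|\le(1+2dL)\,\e^{2dL}\,|c(x,y)|\le\e^{4dL}\,|c(x,y)| . \]
For a bounded deterministic function $\varphi$, the inequality $2|\varphi(x)\varphi(y)|\le\varphi(x)^2+\varphi(y)^2$ and (c) then yield
\[ \E\Big[\Big(\int_\Os\varphi\,\eta\,dx\Big)^2\Big]\le\eps^d\e^{5dL}\int_\Os\varphi^2\,dx . \]
Conditionally on $A$, we apply this to $\xi$ with $\varphi=fSW\I_{\{S>\Lambda\}}$, and to $\zeta$ with $\varphi=fW\I_{\{S>\Lambda\}}$. On $\{S>\Lambda\}$ we have $W\le\e^{dv-\gamma\Lambda}\le\eps^{-d}\e^{-9dL}$, and we use this to bound one factor of $W^2$. The result is
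\[ \E\Big[\Big(\int_\Os f\Delta\,\I_{\{S>\Lambda\}}\,dx\Big)^2\Big]\le2\e^{-4dL}\int_\Os\E\big[(1+S^2)W\big]\,dx\le2\e^{-4dL}(1+t+L)\,|\Os|\to0, \]
since $\E[(1+S^2)W]=1+v$ by \eqref{eqn::tilt}. Steps 1--3 prove the first limit in \eqref{eqn::main}.

\medskip
\noindent\textbf{Step 4}: \emph{The negative part vanishes.}

By Step 1 we may restrict to $\{S\ge-\Lambda\}$. Applying \eqref{eqn::tilt} to each of the independent variables $A$ and $B$ gives
\[ \E\big[\cD(A+B)^-\,\I_{\{S\ge-\Lambda\}}\big]=\E\big[(A+B)^-\,\I_{\{A\ge-\Lambda\}}\big]. \]
The last integrand is at most $\Lambda+|B|$, and it is zero unless $-\Lambda\le A\le|B|$. Its expectation is therefore at most $\E[(\Lambda+|B|)^2]/\sqrt{2\pi v}=O(L^2/\sqrt t)\to0$, uniformly in $x$.
\end{proof}

\subsection{Convergence}\label{sec::convergence}

\begin{proof}[Proof of Theorem \ref{thm::gff}]
Fix a compact set $\Os\subset D$, and choose $a\in(0,1]$ with $\dist(\Os,\partial D)\ge2a$. We take $\eps$ so small that
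\begin{equation}\label{eqn::a}
\log(1/a)\le t^{1/6},
\end{equation}
and we set $\delta:=\eps t^2$. For small $\eps$ we then have $(1+\sqrt d)\eps\le\delta\le a/t$. The constants below depend only on $K$, $\theta$ and the diameter of $\Os$.

Cut $\Os$ into cells by a cubic grid of mesh $\eps$. Choose one point in each non-empty cell, and let $[x]$ be the point chosen in the cell of $x$. Define the independent fields
\[ A(x):=\tih([x]),\qquad B(x):=(h-\tih,\theta_{\eps,x}). \]
There are $O(\eps^{-d})$ cells, and $|\var A(x)-t|\le2\log t+C+t^{1/6}$ by \eqref{eqn::cov1}. From \eqref{eqn::cov3} and \eqref{eqn::theta} we get
\begin{gather*}
\var B(x)\le C\iint\psi\big(|u-w|/t^2\big)\,\theta(du)\,\theta(dw)=O(\log t),\\
\int_\Os|\cov(B(x),B(y))|\,dy\le C\int_{\R^d}\psi(|z|/\delta)\,dz=O(\eps^dt^{2d}).
\end{gather*}
So (a), (b) and (c) of Proposition \ref{prop::main} hold for small $\eps$.

Next we compare $A$ with $\tih$, and $A+B$ with $h_\eps$. If $x\in\Os$ and $|u|\le1$, then $x+\eps u$ is within $(1+\sqrt d)\eps$ of $[x]$, and at distance at least $a$ from $\partial D$. Hence \eqref{eqn::cov2} gives $\|\tih(x+\eps u)-A(x)\|_2=O(1/t)$. Since
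\[ h_\eps(x)=\int\tih(x+\eps u)\,\theta(du)+B(x), \]
both $\|\tih(x)-A(x)\|_2$ and $\|h_\eps(x)-A(x)-B(x)\|_2$ are $O(1/t)$. All these variables have variance $O(t)$, so Lemma \ref{lem::stable} yields
\[ \E\int_\Os\big|\cD(\tih)-\cD(A)\big|\,dx+\E\int_\Os\big|\cD(h_\eps)-\cD(A+B)\big|\,dx=O\big(1/\sqrt t\big). \]
Combining this with Proposition \ref{prop::main}, we find that for every bounded Borel function $f$,
\begin{equation}\label{eqn::compare}
D_\eps(f\I_\Os)-\tilde D_\delta(f\I_\Os)\to0\qquad\text{and}\qquad D_\eps^-(\Os)\to0\qquad\text{in probability,}
\end{equation}
where $D_\eps^-$ is the negative part of $D_\eps$. Since $\delta\to0$, Theorem \ref{thm::DRSV} now shows that $D_\eps(f)\to\mu'(f)$ in probability for every $f\in C_c(D)$.

It remains to treat all test functions at once. Take compact sets $\Os_j$ whose interiors increase to $D$. Take a countable family in $C_c(D)$ that contains, for each $j$, a function $\chi_j\ge\I_{\Os_j}$ and a uniformly dense subset of the functions supported in $\Os_j$. Any sequence $\eps_n\to0$ has a subsequence along which, almost surely, $D_\eps(f)\to\mu'(f)$ for every $f$ in the family and $D_\eps^-(\Os_j)\to0$ for every $j$. Along it, the total variation $|D_\eps|(\Os_j)\le D_\eps(\chi_j)+2D_\eps^-(\chi_j)$ stays bounded. The convergence therefore extends to all of $C_c(D)$.
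\end{proof}

\begin{remark}\label{rmk::boundary}
The comparison reaches the boundary if $|\{x\in D:\dist(x,\partial D)<r\}|=O(r^\alpha)$ for some $\alpha>0$. Extend $h$ by zero, so that $h_\eps$ is defined on all of $D$. Since only \eqref{eqn::a} was required of $a$, we may take $a=\exp(-t^{1/6})$ and $\Os=\{x\in D:\dist(x,\partial D)\ge2a\}$ in \eqref{eqn::compare}. The variances of $h_\eps$ and $\tih$ are $O(t)$ throughout $D$, as one sees by enlarging $D$ to a big disc, which increases $p_D$. So on $D\setminus\Os$ both $D_\eps$ and $\tilde D_\delta$ have expected total variation $O(a^\alpha\sqrt t)\to0$. Thus $D_\eps(f)-\tilde D_\delta(f)\to0$ in probability for every bounded Borel $f$ on $D$, and $D_\eps(f)$ converges whenever $\tilde D_\delta(f)$ does.
\end{remark}

\section{$\star$-scale invariant kernels}\label{sec::star}

\begin{proof}[Proof of Theorem \ref{thm::star}]
It suffices to check the bounds of Lemma \ref{lem::cov}. There is no boundary, and we take $a=1$. First, $\var\tih(x)=\log(1/\delta)$, which gives \eqref{eqn::cov1}. Next,
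\[ \|\tih(x)-\tih(y)\|_2^2=2\int_1^{1/\delta}\frac{1-k(u|x-y|)}{u}\,du\le2\|k'\|_\infty\,\frac{|x-y|}{\delta}, \]
which gives \eqref{eqn::cov2}. Finally, $k$ is bounded with compact support, so $|k(w)|\le C\e^{-w^2/2}$ and
\[ |R_\delta(x,y)|=\Big|\int_{|x-y|/\delta}^\infty k(w)\,\frac{dw}{w}\Big|\le C\,\psi(|x-y|/\delta), \]
which is \eqref{eqn::cov3}. The argument of Section \ref{sec::convergence} now applies without change.
\end{proof}

\end{document}
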